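\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\al{\alpha}
\def\bb{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\si{\sigma}
\def\TT{{\cal T}}
\def\stl{\stackrel{law}{=}}

\begin{document}

\title{Subgaussian increments of square roots of\\ permanental processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\al>0$ and let $X_{\al}$ be an $\al$-permanental process whose kernel $u$
need not be symmetric. Marcus and Rosen proved that $X_{\al}^{1/2}$ has
subgaussian increments relative to
\[
\si(s,t)=\big(u(s,s)+u(t,t)-2(u(s,t)u(t,s))^{1/2}\big)^{1/2}.
\]
We give a one page proof, which consists of a single Laplace transform
computation and the triangle inequality in the plane, and which covers all
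$\al$ and all kernels at once. It also gives an explicit constant and a sharper
tail estimate, each within a factor of $2$ of the best possible.
\end{abstract}

\section{Introduction}

Let $\al>0$. A random vector $(X_{1},\ldots,X_{n})$ with non-negative
components is called $\al$-permanental, with kernel the $n\times n$ matrix $K$,
if
\begin{equation}\label{def}
E\left(e^{-\sum_{i=1}^{n}s_{i}X_{i}}\right)=\det(I+KS)^{-\al}
\end{equation}
for every diagonal matrix $S$ with entries $s_{1},\ldots,s_{n}\ge 0$. A process
$X_{\al}=\{X_{\al}(t),t\in\TT\}$ is called $\al$-permanental with kernel
$u(s,t)$ if each vector $(X_{\al}(t_{1}),\ldots,X_{\al}(t_{n}))$ is
$\al$-permanental with kernel $\{u(t_{i},t_{j})\}_{i,j=1}^{n}$.

Only the case $n=2$ is needed here. Write $a=K_{1,1}$ and $b=K_{2,2}$. It is a
standard fact, \cite[p.~135]{VJ}, that
\begin{equation}\label{pos}
a\ge 0,\qquad b\ge 0,\qquad 0\le K_{1,2}K_{2,1}\le ab.
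\end{equation}
With $\ga=(K_{1,2}K_{2,1})^{1/2}$, the definition (\ref{def}) reads
\begin{equation}\label{LT}
E\left(e^{-pX_{1}-qX_{2}}\right)=\big(1+ap+bq+(ab-\ga^{2})pq\big)^{-\al},
\qquad p,q\ge 0.
\end{equation}
Since $2\ga\le a+b$ we can set
\begin{equation}\label{sigma}
\si=(a+b-2\ga)^{1/2}.
\end{equation}
For the pair $(X_{\al}(s),X_{\al}(t))$ this number is the sigma function
\begin{equation}
\si(s,t)=\big(u(s,s)+u(t,t)-2(u(s,t)u(t,s))^{1/2}\big)^{1/2}.
\end{equation}

When $\al=1/2$, (\ref{LT}) is the Laplace transform of
$(G_{1}^{2}/2,G_{2}^{2}/2)$, for a mean zero Gaussian pair with
$E(G_{1}-G_{2})^{2}=\si^{2}$. Kogan, Marcus and Rosen use this to study the
paths of $1/2$-permanental processes, and leave open the extension of their
continuity theorem to other values of $\al$; see
\cite[Lemma 3.1 and Remark 3.1]{KMR}. Marcus and Rosen obtain the extension
from the next theorem, which is the main result of \cite{MR}. Put
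$\psi_{2}(x)=e^{x^{2}}-1$ and
$\|Z\|_{\psi_{2}}=\inf\{C>0:E\psi_{2}(|Z|/C)\le 1\}$. Throughout the paper
\begin{equation}
\bb=\al\vee(1/2).
\end{equation}

\begin{theorem}\label{theo-1}
For every $\al>0$, every $\al$-permanental process
$\{X_{\al}(t),t\in\TT\}$ and all $s,t\in\TT$,
\begin{equation}\label{main}
\|X_{\al}^{1/2}(s)-X_{\al}^{1/2}(t)\|_{\psi_{2}}\le 2\bb^{1/2}\,\si(s,t).
\end{equation}
\end{theorem}

In \cite[Theorem 1.1]{MR} this is stated with an unspecified constant,
depending on $\al$, in place of $2\bb^{1/2}$.

\medskip
Theorem \ref{theo-1} follows from a comparison of tails. For $\nu>0$ let
$\xi_{\nu}$ denote a gamma random variable of shape $\nu$, that is, one with
density $x^{\nu-1}e^{-x}/\Gamma(\nu)$ on $(0,\infty)$, and let $\xi_{0}=0$.
Thus $E(e^{-q\xi_{\nu}})=(1+q)^{-\nu}$ for all $\nu\ge 0$ and $q>-1$.

\begin{theorem}\label{theo-2}
Let $(X_{1},X_{2})$ be $\al$-permanental and let $\si$ be as in (\ref{sigma}).
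Then for all $x>0$,
\begin{equation}\label{tail}
P\big(|X_{1}^{1/2}-X_{2}^{1/2}|\ge x\big)\le 2P\big(\si\xi_{\bb}^{1/2}\ge x\big).
\end{equation}
In particular $X_{1}=X_{2}$ almost surely when $\si=0$, and when $\si>0$,
\begin{equation}\label{tail2}
P\bigg(\frac{|X_{1}^{1/2}-X_{2}^{1/2}|}{\si}\ge\la\bigg)
\le C_{\al}\,\la^{2\bb-2}e^{-\la^{2}},\qquad \la\ge 1,
\end{equation}
where $C_{\al}$ depends on $\al$ alone.
\end{theorem}

The estimate used in \cite{MR} to obtain moduli of continuity with precise
constants, \cite[Theorem 1.15]{MR}, is (\ref{tail2}) with the power
$(4\al-2)\vee 0$ of $\la$. The power $2\bb-2$ is strictly smaller for every
$\al>0$, and it cannot be reduced.

\medskip
The proof in \cite[Section 2]{MR}, the only earlier one we know of that covers
all $\al$, starts from the density of $(X_{1},X_{2})$, which contains a
modified Bessel function. The quadrant is cut in two according to the size of
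the argument of this function. On one of the pieces separate estimates are made
for $\al<1/2$, for $\al\ge 1/2$ with $\ga$ large, and for $\al\ge 1/2$ with
$\ga$ small. Singular and diagonal kernels are handled by further arguments.

Our proof makes no use of the density. We bound only the upper tail of
$X_{2}^{1/2}-X_{1}^{1/2}$, since the lower tail then follows by symmetry. For
this purpose we are free to increase $X_{2}$. Once a suitable independent gamma
variable has been added to $X_{2}$, the two square roots become the lengths of
two random vectors in the plane, and the triangle inequality applies.

The ingredients are classical. When $\al\ge 1/2$ the added variable is zero,
and the two vectors are the rows of Bartlett's triangular factor of a
$2\times 2$ Wishart matrix, \cite{B}. When $\al<1/2$ and $ab>\ga^{2}$ there is
no such Wishart matrix, \cite{G}. What takes its place is the additivity of
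noncentral chi-square variables in their degrees of freedom, familiar from the
theory of Bessel processes, \cite{SW}. The closest precedent for this step is
\cite[Lemma 3.3]{KMR}. There an independent $(1/2-\al)$-permanental vector is
added to $(X_{1},X_{2})$, which changes both coordinates, and Jensen's
inequality gives a subexponential bound for $X_{1}-X_{2}$. We change one
coordinate only. This lets monotonicity replace Jensen's inequality, so that
the square roots cause no difficulty.

\medskip
Section \ref{sec-2} contains the proofs of Theorems \ref{theo-1} and
\ref{theo-2}. Section \ref{sec-3} shows that (\ref{main}) and (\ref{tail}) are
sharp up to the factor $2$. For completeness (\ref{pos}) is verified in
Section \ref{sec-4}.

\section{Proofs of Theorems \ref{theo-1} and \ref{theo-2}}\label{sec-2}

\begin{proof}[\bf Proof of Theorem \ref{theo-2}]
Set $c=\ga/\sqrt a$ and $v=b-c^{2}$. (If $a=0$, then $\ga=0$ and we take
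$c=0$.) By (\ref{pos}), $v\ge 0$, and
\begin{equation}\label{alg}
c^{2}+v=b,\qquad av=ab-\ga^{2},\qquad (c-\sqrt a)^{2}+v=\si^{2}.
\end{equation}
Let $\xi$, $\zeta$ and $\theta$ be gamma random variables of shapes $\al$,
$\bb-1/2$ and $\bb-\al$ respectively, and let $\eta$ be normal with mean $0$
and variance $1/2$. Take these four to be independent of each other and of
$(X_{1},X_{2})$. For real $r$ define the random vector
\begin{equation}
W_{r}=\big(r\sqrt{\xi}+\sqrt v\,\eta,\ \sqrt{v\zeta}\,\big)\in R^{2},
\end{equation}
and let $|W_{r}|$ be its Euclidean length. Completing the square gives
$E\big(e^{-q(m+\sqrt v\eta)^{2}}\big)=(1+vq)^{-1/2}e^{-qm^{2}/(1+vq)}$ for real
$m$ and $q\ge 0$. Integrating first over $\eta$ and $\zeta$, and then over
$\xi$, we get for $p,q\ge 0$,
\begin{align}
E\left(e^{-pa\xi-q|W_{r}|^{2}}\right)
&=(1+vq)^{-\bb}\,E\exp\Big(-\Big(ap+\frac{r^{2}q}{1+vq}\Big)\xi\Big)
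\label{key}\\
&=(1+vq)^{-(\bb-\al)}\big(1+ap+(r^{2}+v)q+avpq\big)^{-\al}.\nonumber
\end{align}
The first factor in the last line is $E(e^{-qv\theta})$. Therefore, taking
$r=c$ and using (\ref{alg}) and (\ref{LT}),
\begin{equation}\label{law1}
(a\xi,\,|W_{c}|^{2})\stl (X_{1},\,X_{2}+v\theta).
\end{equation}
Taking instead $r=c-\sqrt a$ and $p=0$, and noting that $v\le\si^{2}$ by
(\ref{alg}),
\begin{equation}\label{law2}
|W_{c-\sqrt a}|^{2}\stl \si^{2}\xi+v\theta\le\si^{2}(\xi+\theta)
\stl\si^{2}\xi_{\bb}.
\end{equation}

Since $W_{c}=W_{c-\sqrt a}+(\sqrt{a\xi},0)$, the triangle inequality and
(\ref{law1}) give
\begin{equation}\label{chain}
X_{2}^{1/2}-X_{1}^{1/2}\le (X_{2}+v\theta)^{1/2}-X_{1}^{1/2}
\stl |W_{c}|-\sqrt{a\xi}\le |W_{c-\sqrt a}|.
\end{equation}
By (\ref{law2}) and (\ref{chain}),
\[
P\big(X_{2}^{1/2}-X_{1}^{1/2}\ge x\big)\le P\big(\si\xi_{\bb}^{1/2}\ge x\big).
\]
The pair $(X_{2},X_{1})$ is also $\al$-permanental, with the same $\si$, so
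this bound holds with the indices interchanged. The sum of the two bounds is
(\ref{tail}).

To get (\ref{tail2}) take $x=\la\si$ and note that
\[
P(\xi_{\bb}\ge\la^{2})=\frac{\la^{2\bb-2}e^{-\la^{2}}}{\Gamma(\bb)}
\int_{0}^{\infty}(1+y/\la^{2})^{\bb-1}e^{-y}\,dy,
\]
where, for $\la\ge 1$, the integrand is at most $(1+y)^{\bb}e^{-y}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo-1}]
Let $D=|X_{\al}^{1/2}(s)-X_{\al}^{1/2}(t)|$ and $\si=\si(s,t)$, and apply
Theorem \ref{theo-2} to $(X_{\al}(s),X_{\al}(t))$. If $\si=0$, then $D=0$
almost surely. Otherwise, since $\psi_{2}$ is increasing on $[0,\infty)$ and
$\psi_{2}(0)=0$, integration of (\ref{tail}) gives
\[
E\psi_{2}\Big(\frac{D}{2\bb^{1/2}\si}\Big)
\le 2E\big(e^{\xi_{\bb}/(4\bb)}-1\big)
=2\Big(\Big(1-\frac{1}{4\bb}\Big)^{-\bb}-1\Big)\le 2(\sqrt2-1)<1.
\]
Here we use Bernoulli's inequality, $(1-1/(4\bb))^{2\bb}\ge 1/2$, which holds
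because $2\bb\ge 1$.
\end{proof}

\section{Lower bounds}\label{sec-3}

Let $Z=|X_{1}^{1/2}-X_{2}^{1/2}|/\si$. The two examples below show that for
each $\al>0$ the law of $\xi_{\bb}^{1/2}$ is either a possible law of $Z$ or a
weak limit of such laws. Consequently no bound for $P(Z\ge\la)$ that holds for
all kernels can be less than $P(\xi_{\bb}\ge\la^{2})$. Moreover, since
$\|Z\|^{2}_{\psi_{2}}\ge EZ^{2}$ and $E\xi_{\bb}=\bb$, Fatou's lemma shows that
the constant in (\ref{main}) cannot be less than $\bb^{1/2}$.

\begin{example}
Let $\al\ge 1/2$. The pair $(0,\xi_{\al})$ satisfies (\ref{LT}) with $a=\ga=0$
and $b=1$. Here $\si=1$ and $Z=\xi_{\bb}^{1/2}$.
\end{example}

\begin{example}
Let $\al<1/2$, $a=b=1$ and $0<\ga<1$, so that $c=\ga$, $v=1-\ga^{2}$,
$\si^{2}=2(1-\ga)$ and $\zeta=0$. In this case (\ref{LT}) is the Laplace
transform of Kibble's bivariate gamma distribution, \cite{K}. (To construct it
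take $X_{1}=\xi_{\al}$. Given $X_{1}$, let $N$ be Poisson with mean
$\ga^{2}X_{1}/v$, and given both, let $X_{2}/v$ be gamma of shape $\al+N$.)

Let $\ga\uparrow 1$. Then $(1-\ga)/\si\to 0$ and $\sqrt v/\si\to 1$. Since
$\xi>0$ almost surely,
\[
\frac{|W_{c}|-\sqrt\xi}{\si}
=\frac{|\ga\sqrt\xi+\sqrt v\,\eta|-\sqrt\xi}{\si}\to\eta\qquad a.s.
\]
In addition,
\[
0\le\frac{(X_{2}+v\theta)^{1/2}-X_{2}^{1/2}}{\si}
\le\frac{v}{2\si}\,\frac{\theta}{X_{2}^{1/2}}.
\]
The last term tends to zero in probability, because $v/\si\to 0$ and the law of
$\theta/X_{2}^{1/2}$ does not depend on $\ga$. By (\ref{law1}), $Z$ converges
in law to $|\eta|\stl\xi_{1/2}^{1/2}$.
\end{example}

\section{Appendix}\label{sec-4}

We verify (\ref{pos}), which is already needed to define $\si$. Let
$\de=\det K$. By (\ref{def}) the Laplace transform of $(X_{1},X_{2})$ is
$(1+ap+bq+\de pq)^{-\al}$. Since this is at most $1$ for all $p,q\ge 0$, we
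have $a,b,\de\ge 0$. As $K_{1,2}K_{2,1}=ab-\de$, it remains to show that
$\de\le ab$.

If $a=0$, then $X_{1}=0$, the transform does not depend on $p$, and so $\de=0$.
If $a>0$, differentiate $n$ times in $p$ and let $p\downarrow 0$ to get
\[
E\left(X_{1}^{n}e^{-qX_{2}}\right)
=\al(\al+1)\cdots(\al+n-1)\,\frac{(a+\de q)^{n}}{(1+bq)^{\al+n}}.
\]
The left-hand side is non-increasing in $q$. Taking the logarithmic derivative
at $q=0$ we see that $n\de/a\le(\al+n)b$. Now divide by $n$ and let
$n\to\infty$.

\begin{thebibliography}{9}

\bibitem{B} M. S. Bartlett, On the theory of statistical regression,
{\it Proc. Roy. Soc. Edinburgh} {\bf 53} (1933), 260--283.

\bibitem{G} S. G. Gindikin, Invariant generalized functions in homogeneous
domains, {\it Funct. Anal. Appl.} {\bf 9} (1975), 50--52.

\bibitem{K} W. F. Kibble, A two-variate gamma type distribution,
{\it Sankhy\=a} {\bf 5} (1941), 137--150.

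\bibitem{KMR} H. Kogan, M. B. Marcus and J. Rosen, Permanental processes,
arXiv:1008.3522.

\bibitem{MR} M. B. Marcus and J. Rosen, Sample path properties of permanental
processes, {\it Electron. J. Probab.} {\bf 23} (2018), no.~58, 1--47.
(Results are cited by their numbers in arXiv:1708.09431.)

\bibitem{SW} T. Shiga and S. Watanabe, Bessel diffusions as a one-parameter
family of diffusion processes, {\it Z. Wahrsch. Verw. Gebiete} {\bf 27} (1973),
37--46.

\bibitem{VJ} D. Vere-Jones, Alpha-permanents and their applications to
multivariate gamma, negative binomial and ordinary binomial distributions,
{\it New Zealand J. Math.} {\bf 26} (1997), 125--149.

\end{thebibliography}

\end{document}
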